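# Multisecretary Regret Level by Level: Short Proofs for the Spectrum of Achievable Performances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Besbes, Kanoria and Kumar showed that worst-case regret in the multisecretary problem is $T^{\frac12-\frac1{2(1+\beta)}}$ up to logarithmic factors, where $\beta$ measures how mass accumulates near the gaps of the ability distribution. We give short, self-contained proofs of both halves of this result, at full strength and with explicit constants. We write regret as an integral, over ability levels, of the regret in a problem with only two types. First, a newsvendor inequality at two nearby levels gives the lower bound for every $\beta\ge0$. Second, counting mistakes at one level gives the upper bound for their Conservativeness with respect to Gaps (CwG) policy. Beyond elementary moment bounds, the only tool is Hoeffding's inequality. The newsvendor inequality also gives a short proof of Zhang's recent result that the logarithmic factors in the upper bound are necessary.

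## 1. Introduction

The multisecretary problem is the basic model of spending a fixed budget on requests that arrive one at a time. A decision maker sees $T$ candidates, whose abilities are independent draws from a known distribution $F$ on $[0,1]$, and may hire $B$ of them. Regret is the expected amount by which the hires fall short of the best $B$ candidates.

Besbes, Kanoria and Kumar (2025), henceforth BKK, determined how regret depends on the shape of $F$ when its support may have gaps. Their main result consists of a lower bound for all policies (their Theorem 1) and a nearly matching upper bound for the CwG policy (their Theorem 2). Both proofs follow the random acceptance threshold of the hindsight optimum, and much of their length goes into controlling it. This raises a question: *can the regret spectrum be derived without locating that threshold?*

It can. Fix an ability level and count only the hires above it. If $N$ candidates exceed the level, the hindsight optimum hires $\min\{B,N\}$ of them, and $N$ is binomial. We use this observation in three ways.

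1. *Lower bound.* Midway through the horizon, the remaining budget is a newsvendor's order against binomial demand. Its unavoidable cost, integrated over levels, gives Theorem 1. This replaces BKK's partition into six intervals, eight events, four lemmas and Berry–Esseen estimates. It also covers $\beta=0$, which BKK import from Bray (2024).

2. *Upper bound.* A threshold policy errs at a given level only if the current candidate falls between that level and the threshold. One application of Hoeffding's inequality then gives Theorem 2. We need no hindsight-to-go threshold, no conditioning on order statistics, no case analysis on the budget ratio and no union bound over clusters.

3. *Sharpness.* Giving the newsvendor unequal costs shows that the logarithmic factors in Theorem 2 cannot be removed (Proposition 1).

### 1.1 Related Literature

Arlotto and Gurvich (2019) proved bounded regret for finitely many types. Vera and Banerjee (2021) introduced compensated coupling, which writes regret as a sum of one-period losses. Our count of mistakes is their argument for two types, carried out from scratch at each level. The CwG policy, the clustered distributions and the hard instances are due to BKK, as is the idea that only quantiles within about $\sqrt{\log\tau/\tau}$ of the threshold matter when $\tau$ periods remain.

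Lueker (1998) and Bray (2024) established logarithmic regret for regular continuous distributions. For uniform abilities, Bray gives a short upper bound based on the exact moments of a beta order statistic. His lower bound also requires control of the optimal policy's budget process. Jiang, Ma and Zhang (2025) obtain $O(\log^2T)$ regret with gaps and several resources, for $\beta=0$, through a semi-fluid relaxation. Zhang (2026b) obtains the polynomial rates for a different policy in a more general model, with one more logarithmic factor.

Zhang (2026a) first proved that the logarithmic factors in BKK's upper bound are necessary, by constructing Bellman certificates. Proposition 1 is a new proof of that conclusion. It shifts the budget by order $\sqrt{T\log T}$, as Zhang does for $\beta>0$. For $\beta=0$, Zhang treats the unshifted budget and general mixtures of two uniforms, which we do not.

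Integrating over levels is the standard layer-cake formula, familiar from prophet inequalities. Cutting the horizon into two parts appears in the lower bounds of both Bray and BKK. We are not aware of earlier work that derives the regret spectrum from the level decomposition.

**Organization of the paper.** Section 2 gives the model and the decomposition. Sections 3 and 4 state the lower and upper bounds, which are proved in full in Appendices A–C. Section 5 treats BKK's simulation-based algorithm, and Section 6 concludes. Theorems 1–3 are numbered as in BKK.

## 2. Model

Let $Q(u)=\inf\{x:F(x)\ge u\}$ be the quantile function, so that

$$Q(u)>x\iff u>F(x).\tag{1}$$

Candidate $t$ has ability $\theta_t=Q(U_t)$, where $U_1,\dots,U_T$ are independent and uniform on $(0,1)$. An online policy decides on candidate $t$ using $U_1,\dots,U_t$ and independent randomness. Given $\theta_t$, the variable $U_t$ is uniform on $\{u:Q(u)=\theta_t\}$. Observing it is therefore the same as BKK's random tie-breaking at atoms.

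The initial budget is $B\in\{1,\dots,T\}$, and $B_t$ is the budget left when candidate $t$ arrives. Note that $B_t$ is independent of $(U_t,\dots,U_T)$. We always write $\tau=T-t+1$. The regret of a policy $\pi$, denoted $\mathrm{Regret}(B,T;\pi)$, is the expected sum of the $B$ largest abilities minus the expected sum of the abilities hired.

**Levels.** At level $q\in[0,1]$, call candidate $t$ *high* if $U_t>q$ and *low* otherwise. Among candidates $t,\dots,T$, let $N_t(q)$ be the number who are high, and let $H_t(q)$ be the number who are high and hired. Thus $N_t(q)\sim\mathrm{Bin}(\tau,1-q)$. Define

$$\Lambda_t(q)=\min\{B_t,N_t(q)\}-H_t(q)\ \ge 0,\qquad \lambda(q)=\mathbb E\,\Lambda_1(q).$$

The quantity $\lambda(q)$ is the policy's regret when high candidates are worth one and low candidates are worth zero.

**Lemma 1 (Level decomposition).** *For every policy $\pi$,*

$$\mathrm{Regret}(B,T;\pi)=\int_0^1\lambda(F(x))\,dx.$$

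We use the following inequality of Hoeffding (1963). If $X$ is binomial with $k$ trials, $Y=\pm(X-\mathbb EX)$ and $d>0$, then

$$\mathbb P(Y\ge d)\le e^{-2d^2/k},\qquad\text{and hence}\qquad \mathbb E(Y-d)^+\le\int_d^\infty\frac yd\,e^{-2y^2/k}\,dy=\frac k{4d}\,e^{-2d^2/k}.\tag{2}$$

## 3. Fundamental Limits via a Newsvendor Inequality

### 3.1 Clustered Distributions

Fix $\beta\ge0$, $\varepsilon_0\in(0,1]$ and $\delta\in[0,1]$. Throughout, $\alpha=1/(1+\beta)$.

**Definition 1 (BKK).** A distribution $F$ is *$(\beta,\varepsilon_0,\delta)$-clustered*, with constant $L\ge0$, if there are $0=q_0^\star<q_1^\star<\dots<q_{n+1}^\star=1$ such that, for $1\le i\le n+1$:

- (a) $|Q(u)-Q(v)|\le L|u-v|^\alpha+\delta$ for all $u,v\in(q_{i-1}^\star,q_i^\star]$;
- (b) $q_i^\star-q_{i-1}^\star\ge\varepsilon_0$.

We call the interior points $q_1^\star,\dots,q_n^\star$ the *gap quantiles*.

**Example 1 (BKK's hard instances).** For $g\in[0,\frac12]$, let $F_{\beta,g}$ have quantile function

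$$Q\left(\tfrac12\pm s\right)=\tfrac12\pm\left(\tfrac g2+\tfrac{1-g}2(2s)^\alpha\right),\qquad 0<s<\tfrac12.$$

It has a gap of length $g$ at the median. Since $|s^\alpha-\tilde s^\alpha|\le|s-\tilde s|^\alpha$, it is $(\beta,\frac12,0)$-clustered with $L=1$. The case $\beta=g=0$ is the uniform distribution.

### 3.2 The Lower Bound

**Theorem 1 (Lower bound for all policies).** *Let $F=F_{\beta,g}$, $T\ge2^{14}$ and $B=\lfloor T/2\rfloor$. Every online policy $\pi$ satisfies*

$$\mathrm{Regret}(B,T;\pi)\ \ge\ 2^{-15}\cdot\begin{cases}\dfrac1{1+\beta}\,T^{\frac12-\frac1{2(1+\beta)}},&\beta>0,\\[2mm] \log T,&\beta=0.\end{cases}$$

*Discussion of Theorem 1.* This is BKK's Theorem 1, with explicit values for the constant and the minimum horizon.

For the idea, consider the levels $\frac12-s$ and $\frac12+s$ when a small multiple of $s^{-2}$ candidates remain. A remaining budget that turns out too large causes a loss at the lower level. One that turns out too small causes a loss at the upper level. The remaining demand fluctuates by order $1/s$, so every policy loses order $1/s$ at the two levels together. Integrating over $s$ gives the theorem (Appendix B).

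## 4. Near-Optimal Performance via Counting Mistakes

### 4.1 The CwG Policy

Let

$$\hat p_t=1-\frac{B_t}{\tau},\qquad r_\tau=\sqrt{\frac{2\log\tau}{\tau}},\qquad \tau_0=\frac{64\log(1/\varepsilon_0)}{\varepsilon_0^2}.$$

**Algorithm 1 (CwG, from BKK).** Hire candidate $t$ if and only if $B_t>0$ and $U_t\ge p_t$, where $p_t$ is set as follows.

- *First phase* ($\tau>\tau_0$). If some gap quantile is within $r_\tau$ of $\hat p_t$, let $p_t$ be the nearest one. Otherwise let $p_t=\hat p_t$.
- *Second phase* ($\tau\le\tau_0$). Compute $\hat p_t$ in the first period of this phase, and use it as the threshold until the end.

### 4.2 Performance Analysis

Define

$$\Psi_\beta(T)=\begin{cases}(1+1/\beta)\,(\log T)^{\frac12+\frac1{2(1+\beta)}}\,T^{\frac12-\frac1{2(1+\beta)}},&\beta>0,\\ (\log T)^2,&\beta=0.\end{cases}$$

**Theorem 2 (Upper bound for CwG).** *Let $F$ be $(\beta,\varepsilon_0,\delta)$-clustered with constant $L$. For all $T\ge1$ and $1\le B\le T$,*

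$$\mathrm{Regret}(B,T;\mathsf{CwG})\le32L\,\Psi_\beta(T)+12\,\delta\sqrt{T\log T}+\frac{4\sqrt{\log(1/\varepsilon_0)}}{\varepsilon_0}+2.$$

*Discussion of Theorem 2.* The regret is zero when $T=1$, and $2\le5\Psi_\beta(T)$ when $T\ge2$. The bound therefore gives BKK's Theorem 2 with $C=32L+12$. BKK leave the dependence on $L$ implicit.

Lemma 1 explains why the policy works. A gap is a long interval of abilities $x$ that share one level $F(x)$, so that level carries a large weight. A policy makes no mistakes at the level equal to its threshold, and CwG places its threshold on the heavy level whenever that level is at risk. The other levels at risk carry little weight. The proof is in Appendix C.

BKK's two refinements of their theorem also follow. The first is the case $L=\delta=0$ of Theorem 2, with one cluster per atom. The second is proved in Appendix D.

**Corollary 1 (Finitely many types).** *If $F$ has finite support and smallest atom $\varepsilon_0$, the regret of CwG is at most $4\sqrt{\log(1/\varepsilon_0)}/\varepsilon_0+2$.*

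**Corollary 2 (No gaps).** *If $F$ is $(\beta,1,0)$-clustered with constant $L$, the regret of CwG is at most $8L(1+1/\beta)T^{\frac12-\frac1{2(1+\beta)}}$ for $\beta>0$, and at most $4L\log T$ for $\beta=0$.*

When there is a gap, the extra logarithms in Theorem 2 are necessary. Appendix E proves the following statement.

**Proposition 1 (Sharpness; cf. Zhang 2026a).** *Let $F=F_{\beta,1/2}$ and $B=\lceil T/2+\sqrt{2T\log T}\,\rceil$. There are $c_\beta>0$ and $T_\beta<\infty$ such that, for $T\ge T_\beta$, every online policy has regret at least $c_\beta\Psi_\beta(T)$.*

## 5. The Simulation-Based Algorithm

For completeness we also treat BKK's remaining theorem, which is independent of the results above. Requests $\theta_t$ are now i.i.d. in a general type space, and the budget is a vector. An action $a$ from a finite set $\mathcal A$ earns $w(\theta_t,a)$ and consumes $c(\theta_t,a)$. A null action is always feasible.

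Let $V_t(b)$ be the hindsight value of requests $t,\dots,T$ with budget $b$, and let $V_{T+1}=0$. The *compensation* for a feasible action $a$ is

$$D_t(b,a)=V_t(b)-w(\theta_t,a)-V_{t+1}\big(b-c(\theta_t,a)\big)\ \ge0.$$

BKK's algorithm RAMS observes $\theta_t$, simulates $K_t$ independent futures, and takes the feasible action with the largest average hindsight reward. Equivalently, it minimizes the simulated average of $D_t(B_t,a)$.

**Theorem 3 (RAMS).** *Suppose that $D_t\le\mathcal C$ always, and that some online algorithm satisfies $\mathbb E\,D_t(b,a_t^{\mathsf{ALG}})\le\Delta_t$ for every $t$ and every budget $b$. Then*

$$\mathrm{Regret}(B,T;\mathsf{RAMS})\le\sum_{t=1}^T\Delta_t+|\mathcal A|\,\mathcal C\sum_{t=1}^TK_t^{-1/2}.$$

*Discussion of Theorem 3.* BKK state the weaker error term $K_t^{-1/\eta}$ for $\eta>2$. The proof in Appendix F is theirs, with a variance bound in place of their tail estimate.

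## 6. Conclusion

At a single level, the multisecretary problem compares a budget with a binomial count. The ability distribution determines how the levels are weighted, and the regret spectrum comes from integrating elementary binomial estimates against these weights. The decomposition works because one hindsight solution is optimal at all levels at once. This property generally fails with several resources, and it would be interesting to find a substitute there.

# Appendix

Appendices A–C prove the main result. Appendices D–F prove the supplementary statements and are not needed for it.

## A. Proof of Lemma 1

By (1), $\theta_t=\int_0^1\mathbf 1\{U_t>F(x)\}\,dx$. The total ability of any set of candidates is therefore the integral over $x$ of the number of its members who are high at level $F(x)$. For the $B$ candidates with the largest $U_t$, this number is $\min\{B,N_1(F(x))\}$. For the hired candidates, it is $H_1(F(x))$. Subtract and take expectations. ∎

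## B. Proof of Theorem 1

**Lemma 2 (Newsvendor inequality).** *For every policy, level $q$ and time $t$,*

$$\Lambda_1(q)\ge(B_t-N_t(q))^+-(B-N_1(q))^+,$$

$$\Lambda_1(q)\ge(N_t(q)-B_t)^+-(N_1(q)-B)^+.$$

*Proof.* The number of positions not filled by high candidates is $B-H_1\ge(B_t-N_t)^+$. The number of high candidates rejected is $N_1-H_1\ge(N_t-B_t)^+$. Now use $\min\{B,N_1\}=B-(B-N_1)^+=N_1-(N_1-B)^+$. ∎

*Proof of Theorem 1.* Substituting $x=Q(\frac12\pm s)$ in Lemma 1, and using $\frac{1-g}2\,2^\alpha\ge\frac14$, gives

$$\mathrm{Regret}\ \ge\ g\,\lambda(\tfrac12)+\frac\alpha4\int_0^{1/2}\Big[\lambda(\tfrac12-s)+\lambda(\tfrac12+s)\Big]s^{\alpha-1}\,ds.\tag{3}$$

Fix $s\in[4/\sqrt T,\,1/16]$, and choose $t$ so that $\tau=\lfloor(16s)^{-2}\rfloor$. Then $1\le\tau\le T$ and $\frac1{32s}\le\sqrt\tau\le\frac1{16s}$. By Lemma 2,

$$\begin{aligned}\lambda(\tfrac12-s)+\lambda(\tfrac12+s)\ \ge\ &\mathbb E\Big[(B_t-N_t(\tfrac12-s))^++(N_t(\tfrac12+s)-B_t)^+\Big]\\ -\ &\mathbb E\Big[(B-N_1(\tfrac12-s))^++(N_1(\tfrac12+s)-B)^+\Big].\end{aligned}\tag{4}$$

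*The first expectation.* Let $Y=N_t(\frac12)-\tau/2$. This variable is symmetric and independent of $B_t$, with $\mathbb EY^2=\tau/4$ and $\mathbb EY^4\le3\tau^2/16$. Symmetry and Hölder's inequality give

$$\mathbb E\big|N_t(\tfrac12)-B_t\big|\ge\mathbb E|Y|\ge\frac{(\mathbb EY^2)^{3/2}}{(\mathbb EY^4)^{1/2}}\ge\frac{\sqrt\tau}4.$$

Also, $\mathbb E|N_t(\frac12\pm s)-N_t(\frac12)|=\tau s$. The first expectation in (4) is therefore at least $\sqrt\tau/4-2\tau s\ge\sqrt\tau/8\ge1/(256s)$.

*The second expectation.* Both $\mathbb EN_1(\frac12-s)-B$ and $B-\mathbb EN_1(\frac12+s)$ are at least $Ts-\frac12\ge Ts/2$. By (2), the second expectation is at most $e^{-Ts^2/2}/s\le e^{-8}/s\le1/(512s)$.

The left side of (4) is thus at least $1/(512s)$, and (3) yields

$$\mathrm{Regret}\ \ge\ 2^{-11}\alpha\int_{4/\sqrt T}^{1/16}s^{\alpha-2}\,ds.$$

Recall that $T\ge2^{14}$. If $\beta=0$, the integral equals $\log(\sqrt T/64)\ge\frac1{14}\log T$. If $\beta>0$, the range $[4/\sqrt T,8/\sqrt T]$ alone contributes at least $\frac1{16}T^{(1-\alpha)/2}$. ∎

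## C. Proof of Theorem 2

### C.1 Preliminaries

*Gap quantiles are far apart.* Suppose that $n\ge1$, so that $y=1/\varepsilon_0\ge2$. Then $e<\tau_0\le(64/e)y^3<y^8$. Since $\log\tau/\tau$ decreases beyond $e$, every $\tau>\tau_0$ satisfies $(2r_\tau)^2<8\log\tau_0/\tau_0<\varepsilon_0^2$. Definition 1(b) now gives two facts about the first phase, both trivial when $n=0$.

- **(F1)** The window $W_t=(\hat p_t-r_\tau,\hat p_t+r_\tau)$ contains no gap quantile other than $p_t$.
- **(F2)** If $B_t=\tau$, then $p_t=0$ and the policy hires. Hence $B_t\le\tau$ throughout the first phase and at the start of the second.

*Levels between gaps carry little weight.*

- **(F3)** If an open interval $J\subseteq(0,1)$ of length at most $h$ contains no gap quantile, then $\{x:F(x)\in J\}$ has length at most $Lh^\alpha+\delta$.

To see this, take $x<x'$ in the set, and choose $u<F(x)$ and $v>F(x')$ in $J$. By (1), $Q(u)\le x<x'<Q(v)$, and Definition 1(a) applies to $u$ and $v$.

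**Lemma 3 (Mistakes at one level).** *For $t$ in the first phase, let $m_t(q)=\mathbb E[\Lambda_t(q)-\Lambda_{t+1}(q)\mid B_t]$. Then $m_t(0)=m_t(1)=0$ and $m_t(q)\le|q-p_t|$. Moreover,*

$$m_t(q)\le|q-p_t|\,e^{-2\tau(q-\hat p_t)^2}\qquad\text{whenever }|q-\hat p_t|\ge|p_t-\hat p_t|.$$

*Proof.* By the definition of $\Lambda_t$, the difference $\Lambda_t-\Lambda_{t+1}$ is zero except in two cases, where it equals one:

- a low candidate is hired although $N_{t+1}\ge B_t$;
- a high candidate is rejected although $N_{t+1}<B_t$.

Call these *mistakes*. None occurs if $B_t=0$ or $q=1$. At $q=0$, a mistake would be a rejection with $B_t\ge\tau$, which (F2) excludes.

A mistake requires $U_t$ to lie between $p_t$ and $q$, which has probability $|q-p_t|$. It also requires an event that is independent of $U_t$ given $B_t$: namely $N_{t+1}\ge B_t$ if $q>p_t$, and $N_{t+1}<B_t$ if $q<p_t$. These events imply $N_t\ge B_t$ and $N_t\le B_t$, respectively.

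Now $B_t-\mathbb EN_t(q)=\tau(q-\hat p_t)$. If $q\ne p_t$ and $|q-\hat p_t|\ge|p_t-\hat p_t|$, then $q-\hat p_t$ has the sign of $q-p_t$. So (2) bounds the probability of the second event by $e^{-2\tau(q-\hat p_t)^2}$. ∎

### C.2 Proof of the Theorem

Let $\tilde T$ be the number of periods in the first phase. By Lemma 1,

$$\mathrm{Regret}=\sum_{t=1}^{\tilde T}\mathbb E\int_0^1m_t(F(x))\,dx+\int_0^1\mathbb E\,\Lambda_{\tilde T+1}(F(x))\,dx.\tag{5}$$

*First phase.* Since $|p_t-\hat p_t|\le r_\tau$, Lemma 3 shows that $m_t\le e^{-2\tau r_\tau^2}=\tau^{-4}$ outside $W_t$, that $m_t\le2r_\tau$ inside $W_t$, and that $m_t$ vanishes at $0$, $p_t$ and $1$. By (F1), the set $(W_t\cap(0,1))\setminus\{p_t\}$ consists of at most two open intervals free of gap quantiles. Applying (F3) to each gives

$$\int_0^1m_t(F(x))\,dx\le\tau^{-4}+4r_\tau\big(L(2r_\tau)^\alpha+\delta\big)\le\tau^{-4}+16L\Big(\frac{\log\tau}\tau\Big)^{\frac{1+\alpha}2}+6\delta\sqrt{\frac{\log\tau}\tau}.$$

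We have $\sum_{\tau\ge1}\tau^{-4}<2$, $\sum_{\tau\le T}\tau^{-1/2}\le2\sqrt T$, and

$$\sum_{\tau=2}^T\tau^{-\frac{1+\alpha}2}\le\begin{cases}2(1+1/\beta)\,T^{\frac{1-\alpha}2},&\beta>0,\\ \log T,&\beta=0.\end{cases}\tag{6}$$

The sum in (5) is therefore at most $2+32L\Psi_\beta(T)+12\delta\sqrt{T\log T}$.

*Second phase.* If $\tilde T=T$, the last term of (5) is zero. Otherwise let $t=\tilde T+1$ and $M=N_t(\hat p_t)$. Given $B_t$, the variable $M$ is binomial with $\tau\le\tau_0$ trials and mean $B_t$. The policy hires the first $\min\{B_t,M\}$ of the $M$ candidates above its threshold.

At a level $q\le\hat p_t$ every hire is high, so $\Lambda_t(q)\le(B_t-M)^+$. At a level $q>\hat p_t$ at most $(M-B_t)^+$ high candidates are rejected, so $\Lambda_t(q)\le(M-B_t)^+$. The last term of (5) is therefore at most

$$\mathbb E|M-B_t|\le\frac{\sqrt{\tau_0}}2=\frac{4\sqrt{\log(1/\varepsilon_0)}}{\varepsilon_0}.\qquad∎$$

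## D. Proof of Corollary 2

Here $n=0$ and $\tau_0=0$, so there is no second phase and $p_t=\hat p_t$. Group the $x$ with $0<F(x)<1$ according to the integer $j\ge1$ for which $j-1\le\sqrt\tau\,|F(x)-p_t|<j$. Lemma 3 and (F3) give

$$\int_0^1m_t(F(x))\,dx\le\sum_{j\ge1}\frac j{\sqrt\tau}\,e^{-2(j-1)^2}\,L\Big(\frac{2j}{\sqrt\tau}\Big)^\alpha\le4L\,\tau^{-\frac{1+\alpha}2}.$$

There is no mistake in the last period, because $N_{T+1}=0$ and the policy hires whenever budget remains. Apply (5) and (6). ∎

## E. Proof of Proposition 1

Let $r=\sqrt{2\log T/T}$, $\kappa=\alpha(\log T)/256$ and $\gamma=4e^{64\kappa}=4T^{\alpha/4}$. Take $T$ large enough that $\kappa\ge1$. Fix $s\in[3r,T^{-1/4}]$, and choose $t$ so that $\tau=\lfloor\kappa/s^2\rfloor$. Then $1\le\tau\le T$ and $\kappa/2\le\tau s^2\le\kappa$.

*A binomial tail.* Let $E=\{N_t(\frac12)\ge\tau/2+3\tau s\}$. If the $\tau$ fair coins counted by $N_t(\frac12)$ had success probability $\frac12+4s$ instead, then by (2) the event $E$ would have probability at least $1-e^{-2\tau s^2}\ge\frac12$. Under fair coins, the likelihood ratio has second moment $(1+64s^2)^\tau\le e^{64\kappa}$. Cauchy–Schwarz gives $\frac14\le e^{64\kappa}\,\mathbb P(E)$, that is, $\gamma\,\mathbb P(E)\ge1$.

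*The newsvendor cost.* For every fixed $b$,

$$\mathbb E\big(b-N_t(\tfrac12-s)\big)^++\gamma\,\mathbb E\big(N_t(\tfrac12)-b\big)^+\ \ge\ \tau s\ \ge\ \frac\kappa{2s}.$$

Indeed, if $b\ge\tau/2+2\tau s$, the first term is at least $\tau s$ by Jensen's inequality. Otherwise the second term is at least $\gamma\,\mathbb P(E)\,\tau s$. By independence, the bound also holds with $b=B_t$.

Both $\mathbb EN_1(\frac12-s)-B$ and $B-\mathbb EN_1(\frac12)$ are at least $Tr$. By (2), $\mathbb E(B-N_1(\frac12-s))^+$ and $\mathbb E(N_1(\frac12)-B)^+$ are each at most $T^{-3}$. Lemma 2 now gives

$$\lambda(\tfrac12-s)+\gamma\,\lambda(\tfrac12)\ \ge\ \frac\kappa{2s}-(1+\gamma)T^{-3}\ \ge\ \frac\kappa{4s}.$$

*Integration.* Integrate over $[3r,T^{-1/4}]$ against $\alpha s^{\alpha-1}ds$, whose total mass there is at most $T^{-\alpha/4}=4/\gamma$. Inequality (3) holds for every budget, and with $g=\frac12$ it gives

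$$8\,\mathrm{Regret}\ \ge\ 4\lambda(\tfrac12)+\alpha\int_0^{1/2}\lambda(\tfrac12-s)\,s^{\alpha-1}ds\ \ge\ \frac{\alpha^2\log T}{1024}\int_{3r}^{T^{-1/4}}s^{\alpha-2}\,ds.$$

As $T\to\infty$, the last integral is asymptotic to $\frac14\log T$ if $\beta=0$, and to $(3r)^{\alpha-1}/(1-\alpha)$ if $\beta>0$. In both cases the right side has order $\Psi_\beta(T)$. ∎

## F. Proof of Theorem 3

The compensations telescope, so the regret equals $\sum_t\mathbb E\,D_t(B_t,a_t)$. Condition on $B_t=b$ and $\theta_t$. For each feasible $a$, let $d(a)$ be the conditional mean of $D_t(b,a)$, and let $\hat d(a)$ be its simulated average. The real future is independent of the simulations, so the expected compensation of RAMS is $\mathbb E\,d(a_t)$. Since $a_t$ minimizes $\hat d$,

$$d(a_t)\le\min_ad(a)+2\sum_a|\hat d(a)-d(a)|.$$

Each $\hat d(a)$ averages $K_t$ independent variables in $[0,\mathcal C]$ with mean $d(a)$. Hence $\mathbb E|\hat d(a)-d(a)|\le\mathcal C/(2\sqrt{K_t})$. By hypothesis, the mean of $\min_ad(a)$ over $\theta_t$ is at most $\Delta_t$ for every $b$. Summing over $t$ proves the theorem. ∎
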